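\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varphi}

\title{Uniqueness for almost all Markoff--Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge4$ and $a\ge1$ be such that the equation $x_1^2+\dots+x_n^2=ax_1\cdots x_n$ is soluble in positive integers. The number of solutions with $1\le x_1\le\dots\le x_n\le X$ grows like $(\log X)^{\beta(n)}$, where $\beta(n)$ is Baragar's exponent. We prove that all but $O((\log X)^{\beta(n)-\e})$ of them are determined by their largest coordinate. Thus the analogue of Frobenius' uniqueness conjecture holds with density one, and the number of distinct Markoff--Hurwitz numbers up to $X$ is asymptotic to $c(\log X)^{\beta(n)}$. We also give an equation with $\gg(\log X)^{\beta(n-3)}$ exceptions.
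\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge4$ and $a\ge1$ be integers. We call a solution of
\begin{equation}\label{eq:MH}
x_1^2+\dots+x_n^2=a\,x_1\cdots x_n
\end{equation}
in integers $1\le x_1\le\dots\le x_n$ a \emph{Markoff--Hurwitz tuple}, and we call $x_n$ a \emph{Markoff--Hurwitz number}. We assume that at least one tuple exists, as it does for $a=n$. A tuple is \emph{exceptional} if some other tuple has the same largest coordinate.

The tuples have been counted by Gamburd, Magee and Ronan \cite{GMR}. We use the following case of their theorem. If $k\le0$ and the equation $x_1^2+\dots+x_n^2=ax_1\cdots x_n+k$ has infinitely many integer solutions, then
\begin{equation}\label{eq:GMR}
\#\{\text{integer solutions with }\max|x_i|\le X\}\sim C(\log X)^{\beta}
\end{equation}
for some $C=C(n,a,k)>0$. Here $\beta=\beta(n)\ge2$ is the exponent found by Baragar \cite{Ba94,Ba98}; for instance $2.430<\beta(4)<2.477$. This counts Markoff--Hurwitz numbers with multiplicity. Our purpose is to show that the multiplicity is almost always one.

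\begin{thm}\label{thm:main}
There is $\e>0$ such that the number of exceptional tuples with $x_n\le X$ is $O\big((\log X)^{\beta-\e}\big)$.
\end{thm}

\begin{coro}\label{cor:distinct}
The number of distinct Markoff--Hurwitz numbers up to $X$ is asymptotic to $c(\log X)^\beta$, where $c=C(n,a,0)/(2^{n-1}n!)$.
\end{coro}

\noindent{\bf Remark}
\begin{enumerate}
\item For Markoff's equation, $n=a=3$, Frobenius \cite{Fr} conjectured that there are no exceptional triples. Uniqueness is known when the largest coordinate is prime \cite{Ba96,Bu}, and Doan, Li and Nguyen \cite{DLN} bound the multiplicity of a Markoff number $x$ by $O((\log\log x)^2)$. See \cite{Ai} for the history. Our argument needs $n\ge4$ and says nothing about this case.

\item Chen, Jia and Wu \cite[Conjecture 5.1]{CJW} have proposed a uniqueness conjecture in $n$ variables, for a family of equations extending those of Markoff and Hurwitz. We know of no earlier result in its direction for $n\ge4$. Theorem \ref{thm:main} proves the density one form of uniqueness for every equation \eqref{eq:MH}. We do not prove that there are no exceptions when $a=n$.

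\item For $n=3$ the solutions are indexed by all the primitive lattice points in a sector \cite{Za}. For $n\ge4$ they are indexed by a sparse orbit of a semigroup in $\mathrm{SL}_{n-1}(\Z)$, whose limit set is the Rauzy gasket \cite{AS} or its higher dimensional analogue. The main step of our proof is a rigidity theorem for this orbit.
\end{enumerate}

A theorem covering all the equations \eqref{eq:MH} has to allow a large exceptional set.

\begin{prop}\label{prop:example}
For $(n,a)=(358,2)$ there are $\gg(\log X)^{\beta(n-3)}$ exceptional tuples with $x_n\le X$.
\end{prop}

\begin{proof}
The triples $(4,5,22)$ and $(2,11,20)$ both have product $440$ and sum of squares $525$. Hence every positive solution of
\[
x_1^2+\dots+x_{355}^2=880\,x_1\cdots x_{355}-525
\]
with $\max x_i>22$ extends to two different tuples with the same largest coordinate. This equation has the solution $(1,\dots,1)$, and replacing a smallest coordinate by the other root of its quadratic equation produces infinitely many more. Now apply \eqref{eq:GMR}.
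\end{proof}

\noindent{\bf Overview of the proof of Theorem \ref{thm:main}:}
The tuples form a forest of $d$-ary trees, where $d=n-1$. After taking logarithms, the moves in the forest are nearly linear. This observation goes back to Zagier \cite{Za} and Baragar \cite{Ba94}, and is also the starting point of \cite{GMR}. It attaches to each node $v$ a lattice point $p(v)\in\Z^d$ and a linear form $\ell_v$. Below a node $u$, the logarithm of the largest coordinate of $v$ is extremely close to $\ell_u(p(v))$.

Consider the pairs $(v,v')$ with equal largest coordinates that lie below a given pair $(u,u')$. The points $(p(v),p(v'))$ span a rational subspace $R$ on which $\ell_u$ and $\ell_{u'}$ almost agree, much as in the determinant method \cite{BP}. The subspace can shrink only boundedly often as $u$ and $u'$ move down the forest, so it is constant over a long range of scales.

The main technical result, Theorem \ref{thm:rigid}, says that the nodes sharing one subspace $R$ miss a branch of bounded length below every node in that range. In Section \ref{sec:count} we show that this gives a power saving.

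To prove Theorem \ref{thm:rigid} we compute the leading term of $\ell_{v_1}-\ell_{v_2}$ in Section \ref{sec:diff}. These terms play the part of the exponentially small corners of the stable norm of McShane and Rivin \cite{MR}. They dispose of degenerate $R$ at once (Section \ref{sec:degenerate}). When $R$ is the graph of a linear map, they force a long repetition of one move on the first side to be matched by a long repetition on the second. A succession of $d+1$ repetitions then identifies the two sides (Section \ref{sec:graph}).

\section{The forest of solutions and its linearization}

\subsection{The forest}
Put $d=n-1\ge3$. We multiply all coordinates by $\rho=a^{1/(n-2)}\ge1$. They then lie in $\rho\mathbf N$, and the equation becomes
\begin{equation}\label{eq:norm}
z_1^2+\dots+z_d^2+m^2=z_1\cdots z_d\,m,\qquad m\ge\max_i z_i .
\end{equation}
If $z,z'$ are two of the $n$ coordinates and $P$ is the product of the others, then $P$ is an integer and $z^2+z'^2<Pzz'$. So
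\begin{equation}\label{eq:three}
\text{the product of any $d-1$ coordinates is at least $3$.}
\end{equation}

For a letter $j\in\{1,\dots,d\}$, the \emph{move} $j$ keeps $z_i$ for $i\ne j$ and makes the replacement
\[
(z_j,m)\longmapsto\Big(m,\ \big(m^2+\textstyle\sum_{i\ne j}z_i^2\big)/z_j\Big).
\]
The result is a solution of \eqref{eq:norm} with a strictly larger value of $m$.

We recall Hurwitz's descent \cite{Hu}. Given a solution, let $z=\max z_i$, and let $P$ and $S$ be the product and the sum of squares of the remaining $z_i$. Let $\tilde m$ be the root other than $m$ of $T^2-PzT+z^2+S$. If $\tilde m\le z$, the solution is obtained by a move from one with largest coordinate $z$. Otherwise both roots are at least $z$ and their product is at most $dz^2$. This gives $m\le dz$, $P\le 2d$ and $(P-2)z^2\le S$, which leaves finitely many solutions.

Take these finitely many solutions, each with a fixed labelling, as roots, and grow a full $d$-ary tree from each. We write $vw$ for the node reached from $v$ by the word $w$, and say that $vw$ is \emph{below} $v$; the empty word is allowed. The node $v$ carries the solution $(z_1(v),\dots,z_d(v);m(v))$.

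Every tuple is carried by at least one and at most $O(1)$ nodes. Indeed, a tuple determines the tuples of its ancestors. A letter is ambiguous only when it removes one of two equal coordinates, and such coordinates must come from the root.

Set
\[
y_i(v)=\log z_i(v),\qquad h(v)=\log m(v),\qquad e(v)=\sum_i y_i(v)-h(v).
\]
We call $h(v)$ the \emph{height}. Suppose $v$ has parent $v^-$ and last letter $j$. Then $z_j(v)=m(v^-)$ is the largest of the $z_i(v)$. We call the other $d-1$ of them \emph{frozen}, and write $P(v)$ for their product and $S(v)$ for the sum of their squares. The function $P$ does not decrease along a path, and it is constant while the last letter is repeated. From $m(v)+z_j(v^-)=P(v)m(v^-)$ and \eqref{eq:norm} we get
\begin{equation}\label{eq:step}
(P(v)-1)\,m(v^-)\le m(v)<P(v)\,m(v^-),\qquad h(v^-)+\log2\le h(v)\le d\,h(v^-),
\end{equation}
\begin{equation}\label{eq:e}
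0<e(v)\le\log\tfrac32,\qquad e(v)=\log\Big(1+\frac{m(v^-)^2+S(v)}{m(v)^2}\Big)\ll P(v)^{-2}.
\end{equation}

\subsection{Frames and linear forms}
We attach to each node $t$ a basis $\vp^t_1,\dots,\vp^t_d$ of the integral linear forms on $\R^d$. At a root it is the standard basis, and
\begin{equation}\label{eq:frame}
\vp^{tj}_j=\vp^t_j,\qquad \vp^{tj}_i=\vp^t_i-\vp^t_j\quad(i\ne j).
\end{equation}
Define $p(t)$ and $f^t_1,\dots,f^t_d$ in $\Z^d$ by $\vp_k^t(p(t))=1$ and $\vp^t_k(f^t_i)=1-\delta_{ik}$. Then
\begin{equation}\label{eq:vertex}
f^{tj}_j=f^t_j,\qquad f^{tj}_i=f^t_i+f^t_j\quad(i\ne j),\qquad p(t)=\frac1{d-1}\sum_i f_i^t .
\end{equation}
The vector $(\vp_i^t(p(tw)))_i$ is positive and primitive, and depends only on $w$. It also determines $w$. Its entries are all equal if $w$ is empty, and otherwise the first letter of $w$ is the index of its strictly smallest entry.

The linear form of the node $t$ is
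\[
\ell_t=\sum_i y_i(t)\,\vp^t_i .
\]
Directly from the definitions,
\begin{equation}\label{eq:ell}
\ell_{tj}=\ell_t-e(t)\,\vp^t_j,\qquad h(t)=\ell_t(p(t))-e(t).
\end{equation}

\subsection{The size of a subtree}
Call a node \emph{balanced} if it is a child of a root or if its last two letters differ. Let $\|w\|$ be the sum of the coefficients of $p(tw)$ in the basis $f_1^t,\dots,f_d^t$. By \eqref{eq:vertex} these coefficients are positive and depend only on $w$.

\begin{lem}\label{lem:size}
If $u$ is balanced, then $h(uw)\asymp h(u)\|w\|$ for all $w$. If also $h(u)\le L$, the number of nodes below $u$ of height at most $L$ is $\asymp(L/h(u))^\beta$.
\end{lem}

\begin{proof}
Let $v=uw$. By \eqref{eq:e} and \eqref{eq:ell} we have $h(v)\le\ell_u(p(v))$. For a lower bound put $\gamma=(d-1)^{-1}\log\frac32$ and $\tilde\ell_t=\sum_i(y_i(t)-\gamma)\vp_i^t$. Then $\tilde\ell_{tj}=\tilde\ell_t+(\log\frac32-e(t))\vp^t_j$, so
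\[
h(v)\ge\tilde\ell_v(p(v))\ge\tilde\ell_u(p(v)).
\]
By \eqref{eq:three}, $\tilde\ell_u(f_i^u)=\ell_u(f_i^u)-\log\frac32\ge\frac12\ell_u(f_i^u)$. Hence $h(v)\asymp\ell_u(p(v))$.

If the last two letters of $u$ differ, two of the $y_k(u)$ are the heights of its parent and grandparent. So $\ell_u(f_i^u)=\sum_{k\ne i}y_k(u)\asymp h(u)$ for every $i$. The same holds trivially for the finitely many children of roots. This proves the first claim.

By \eqref{eq:GMR} the forest has $\asymp T^\beta$ nodes of height at most $T$ for large $T$. Applying the first claim to the children of the roots gives $\#\{w:\|w\|\le T\}\asymp T^\beta$, and the second claim follows.
\end{proof}

\section{Counting}\label{sec:count}

From now on $L$ is large. It is enough to bound the number of exceptional tuples of height in $[L/2,L]$ and to sum over dyadic values of $L$.

\subsection{Sets that miss a branch at every scale}
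Let $\mathcal S$ be a set of nodes with heights in $[L/2,L]$. We say that $\mathcal S$ is \emph{$M$-porous at $u$} if there is a word $w$ of length $M$ such that no element of $\mathcal S$ lies below $uw$.

\begin{lem}\label{lem:porous}
For every $M$ there is $\e_M>0$ with the following property. Let $\log L\le A\le B\le L^{1/2}$. If $\mathcal S$ is $M$-porous at every node with height in $[A,B]$, then
\[
\#\mathcal S\ll_M L^\beta(A/B)^{\e_M}.
\]
\end{lem}

\begin{proof}
Choose $v$ uniformly among the nodes of height at most $L$. On the path to $v$, let $U_0$ be the first balanced node of height at least $A$, and let $U_{i+1}$ be the first balanced node at least $M$ steps after $U_i$. If the required node does not exist, we use $v$ instead and stop. We also stop as soon as $h(U_i)>B$.

Suppose that $U_i=u$ and that we have not stopped. Then $v$ is uniform among the nodes below $u$ of height at most $L$. To reach $U_{i+1}$ the path follows at most $M$ letters, repeats the last of them $r\ge0$ times, and then takes at most one more step. By \eqref{eq:vertex} and Lemma \ref{lem:size}, $h(U_{i+1})\asymp_M(r+1)h(u)$, and a given value of $r$ has probability $\ll_M(r+1)^{-\beta}$. So the ratio $Y=h(U_{i+1})/h(u)\ge1$ satisfies
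\begin{equation}\label{eq:tail}
\Pr(Y\ge x)\ll_M x^{1-\beta}.
\end{equation}

Let $w$ be the word given by porosity at $u$. Lemma \ref{lem:size}, applied to a balanced child of $uw$, shows that $v$ is below $uw$ with probability at least some $c_M>0$. Since $\beta>1$, the bound \eqref{eq:tail} lets us choose $\e=\e_M<\beta-1$ so that $\mathbf E[Y^\e-1]\le c_M$. Then
\[
\mathbf E\big[Y^{\e}\,\mathbf 1\{v\text{ is not below }uw\}\big]\le1 .
\]
Hence $h(U_i)^\e$, replaced by $0$ once such a word $w$ has been followed, is a supermartingale.

The node $U_0$ is reached from a balanced node $u$ of height less than $A$ by repeating one letter and taking at most one more step. The argument for \eqref{eq:tail} gives
\[
\Pr(h(U_0)\ge xA)\ll\sum_{h(u)<A}h(u)^{-\beta}\big(xA/h(u)\big)^{1-\beta}\ll x^{1-\beta}.
\]
So $\mathbf E[h(U_0)^\e]\ll A^\e$. If $v\in\mathcal S$, the final value of the supermartingale exceeds $B^\e$. Markov's inequality finishes the proof.
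\end{proof}

\subsection{Typical nodes}
We write $O^*(x)$ for a number, vector or linear form of norm at most $L^{O(1)}x$, where the exponent depends only on $n$. Put
\[
\Lambda=(\log L)^2,\qquad\eta=e^{-\Lambda}.
\]
A rational number that is $O^*(\eta)$ and has denominator $O^*(1)$ is zero.

If $h(t)\le L$, then the $f_i^t$ have norm $O(L)$ by Lemma \ref{lem:size}. So the basis $\vp^t$ and its dual basis are $O^*(1)$. The path to $t$ has $O(L)$ steps. Therefore \eqref{eq:e} and \eqref{eq:ell} give, for $v$ of height at most $L$ below a non-root node $u$,
\begin{equation}\label{eq:flat}
\ell_v=\ell_u+O^*(P(u)^{-2}),\qquad h(v)=\ell_u(p(v))+O^*(P(u)^{-2}).
\end{equation}

Call $u$ \emph{deep} if $y_i(u)\ge\Lambda$ for all $i$ and $|y_i(u)-y_k(u)|\ge\Lambda$ for all $i\ne k$. By \eqref{eq:step}, every node below a deep node is deep.

Let $Q_i=L^{2^{-i}}$, and let $I$ be a large constant to be fixed below. A node $v$ with height in $[L/2,L]$ is \emph{typical} if, for each $2\le i\le I$, the path to $v$ contains the word $12\cdots d$ starting at a node with height in $[Q_i,Q_i^{3/2}]$. Lemma \ref{lem:porous} with $M=d$ gives
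\begin{equation}\label{eq:atypical}
\#\{v:\ h(v)\in[L/2,L],\ v\text{ is not typical}\}\ll L^{\beta-\e'}
\end{equation}
for some $\e'>0$ depending on $I$.

The word $12\cdots d$ replaces the $y_k$ by the heights of $d$ consecutive nodes. So an ancestor $u$ of a typical node satisfies
\begin{equation}\label{eq:large}
h(u)\ge Q_i\ \Longrightarrow\ \min_k y_k(u)\ge Q_i^{1/2}\qquad(2\le i<I).
\end{equation}
Moreover, $u$ is deep if $h(u)\ge Q_{I-2}$. Indeed, after the occurrence of the word at scale $Q_I$, the height grows by at least $\Lambda$ at each step. The occurrence at scale $Q_{I-1}$ then separates the $y_k$.

\subsection{The rigidity theorem}
A \emph{coincidence} is an ordered pair of typical nodes that have the same height and carry different tuples.

\begin{thm}[Rigidity]\label{thm:rigid}
There is $M=M(n)$ such that the following holds for large $L$. Let $\Lambda\le Q\le L^{1/16}$, and let $u_0,u_0'$ be deep nodes. Let $\PP$ be a set of coincidences $(v,v')$ with $v$ below $u_0$ and $v'$ below $u_0'$. Let $R\subset\R^d\times\R^d$ be a subspace spanned by integer vectors of norm $O(L)$. Assume that every $(v,v')\in\PP$ satisfies $(p(v),p(v'))\in R$ and
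\begin{equation}\label{eq:agree}
|\ell_v(x)-\ell_{v'}(x')|\le e^{-Q^2}\|(x,x')\|\qquad\text{for all }(x,x')\in R .
\end{equation}
Assume also one of the following:
\begin{enumerate}
\item\label{part:deg} $R$ contains a nonzero vector $(x,0)$.
\item\label{part:graph} $R$ contains no nonzero vector of the form $(x,0)$ or $(0,x')$.
\end{enumerate}
Then the set of first members of pairs in $\PP$ is $M$-porous at every node $u$ below $u_0$ with $h(u)\le Q$.
\end{thm}

We prove Part \ref{part:deg} in Section \ref{sec:degenerate} and Part \ref{part:graph} in Section \ref{sec:graph}. First we use them to finish the count.

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:distinct}}
Take $M$ from Theorem \ref{thm:rigid}. Choose an integer $J$ with $(2^{J-2}-1)\e_M\ge2\beta+1$, and set $I=2dJ+4$.

For nodes $u,u'$, let $R(u,u')$ be the span of the points $(p(v),p(v'))$, over all coincidences with $v$ below $u$ and $v'$ below $u'$. Write $v[T]$ for the first ancestor of $v$ with height at least $T$. Its height is less than $dT$.

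Let $(v,v')$ be a coincidence. The $2d+1$ spaces
\[
R(v[T],v'[T]),\qquad T=Q_2,\ Q_{2+J},\ \dots,\ Q_{2+2dJ},
\]
are nested nonzero subspaces of $\R^{2d}$. So two consecutive ones are equal. Call the corresponding scales $T_-$ and $T_+=T_-^{2^J}$. We sort the coincidences according to $T_-$ and the deep nodes $u_0=v[T_-]$ and $u_0'=v'[T_-]$. For each $T_-$ there are $O(T_-^{2\beta})$ classes.

Let $\PP$ be one class, and put $R=R(u_0,u_0')$ and $Q=T_+^{1/4}$. We check \eqref{eq:agree}. If $(v,v')\in\PP$, then $R$ has a basis coming from coincidences below $v[T_+]$ and $v'[T_+]$. By \eqref{eq:flat} and \eqref{eq:large}, the form $\ell_v(x)-\ell_{v'}(x')$ is $O^*(e^{-4Q^2})$ on each basis vector. These vectors are integral and have norm $O(L)$, so Cramer's rule gives \eqref{eq:agree}.

Suppose one of the two alternatives of Theorem \ref{thm:rigid} holds. Then the set of first members of $\PP$ is $M$-porous at all nodes with height in $[dT_-,Q]$; this is trivial for nodes that are not below $u_0$. By Lemma \ref{lem:porous} the number of first members is
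\[
\ll L^\beta(T_-/Q)^{\e_M}\le L^\beta T_-^{-2\beta-1}.
\]
If neither alternative holds, then $R$ contains a nonzero vector $(0,x')$ but no nonzero vector $(x,0)$. Part \ref{part:deg}, with the two sides exchanged, gives the same bound for the number of second members. In this case $p(v')$ determines $p(v)$ and hence $v$, so the bound again holds for the first members.

Summing over the classes, we find that $O(L^\beta/Q_I)$ nodes occur in coincidences.

Now take a height shared by at least two tuples. If two of these tuples are carried by typical nodes, then every typical node of that height occurs in a coincidence. If not, at least half of these tuples are carried by nodes that are not typical. With \eqref{eq:atypical}, this proves Theorem \ref{thm:main}.

Typical nodes are deep, so they have distinct coordinates. A tuple with distinct coordinates accounts for exactly $2^{n-1}n!$ integer solutions of \eqref{eq:MH}. Hence \eqref{eq:GMR} and \eqref{eq:atypical} show that the number of tuples with $x_n\le X$ is asymptotic to $c(\log X)^\beta$. Corollary \ref{cor:distinct} now follows from Theorem \ref{thm:main}. \qed

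\section{Differences of linear forms}\label{sec:diff}

\begin{lem}\label{lem:diff}
Let $v_1,v_2$ be typical nodes whose last common ancestor $t$ is deep and has $h(t)<L^{1/4}$. Let $j$ be the last letter of $t$, and let $k_i$ be the first letter other than $j$ on the path from $t$ to $v_i$. Then
\[
\ell_{v_1}-\ell_{v_2}=\pm\,\theta\,\big(\kappa+O^*(\eta)\big),
\]
where $\theta$ and $\kappa$ are as follows.
\begin{itemize}
\item[(A)] If $k_1\ne k_2$, then $\theta=P(t)^{-2}$ and $\kappa=\vp^t_{k_2}-\vp^t_{k_1}$.
\item[(B)] If $k_1=k_2=k$, then exactly one of the two nodes is below $tk$. Let $l$ be the first letter other than $k$ on the path from $t$ to that node. Then $\theta=\sigma/m(t)^2$ and $\kappa=\vp^t_j-\vp^t_b$, where
\[
(\sigma,b)=\begin{cases}(z_k(t)^2,\ l)&\text{if $z_k(t)$ is the largest frozen coordinate and $l\ne j$,}\\ (S(t)-z_k(t)^2,\ k)&\text{otherwise.}\end{cases}
\]
\end{itemize}
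The \emph{exponent} $E=-\frac12\log\theta$ satisfies $\log P(t)\le E\le h(t)$ in both cases, and $E>h(t^-)$ in case \textup{(B)}.
\end{lem}

\begin{proof}
The letters $k_i$ and $l$ exist, because both paths contain the word $12\cdots d$ after $t$. We drop $t$ from the notation and write $Z=m(t^-)$. By \eqref{eq:e}, $m=PZ(1+O(P^{-2}))$. Since $t$ is deep and has at least two frozen coordinates, $S\ll\eta^2P^2$ and $S\ll\eta^2Z^2$. Therefore
\begin{equation}\label{eq:small}
S/m^2\ll\eta^2\min(P^{-2},Z^{-2}).
\end{equation}

We first follow the repetition of $j$. Let $m_r=m(tj^r)$, $m_{-1}=Z$ and $\lambda_r=m_r/m_{r-1}$. Let $\lambda>1$ solve $\lambda+\lambda^{-1}=P$. Equation \eqref{eq:norm} reads $\lambda_r+\lambda_r^{-1}=P-S/(m_rm_{r-1})$, so
\[
\frac{\lambda-\lambda_r}{\lambda_r}\Big(1-\frac1{\lambda\lambda_r}\Big)=\frac S{m_r^2}.
\]
Hence $e(tj^r)=\log(P/\lambda_r)=e_P+\delta_r$, where
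\[
e_P=\log\frac P\lambda=P^{-2}\big(1+O(P^{-2})\big),\qquad \delta_r=\log\frac{\lambda}{\lambda_r}=\frac S{m_r^2}\big(1+O(P^{-2})\big).
\]

Suppose $v$ has height at most $L$ and is below $tj^rk$, with $k\ne j$. We have $\vp_k^{tj^r}=\vp_k-r\vp_j$ and $P(tj^rk)\asymp m_r/z_k$. So \eqref{eq:ell} and \eqref{eq:flat} give
\begin{equation}\label{eq:expand}
\ell_v=\ell_t-e_P\,\vp_k-\sum_{i<r}\delta_i\,\vp_j+O^*(S/m_r^2).
\end{equation}
Together with \eqref{eq:small}, this proves (A).

For (B), say that $v_1$ is below $tk$. Then $v_2$ is below $tj^rk$ for some $r\ge1$. Since $S/m_1^2\ll S/(P^2m^2)\ll\eta^2/m^2$, formula \eqref{eq:expand} gives
\[
\ell_{v_2}=\ell_t-e_P\vp_k-\frac S{m^2}\vp_j+O^*(\eta/m^2).
\]
For $v_1$ we apply \eqref{eq:expand} at the node $tk$. There $S(tk)/m(tk)^2\ll\eta^2/m^2$ by \eqref{eq:small}, and $P(tk)=PZ/z_k$ gives $e_{P(tk)}=(z_k^2+O(\eta))/m^2$. As $\ell_{tk}=\ell_t-(e_P+\delta_0)\vp_k$, we obtain
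\[
\ell_{v_1}=\ell_t-e_P\vp_k-\frac S{m^2}\vp_k-\frac{z_k^2}{m^2}(\vp_l-\vp_k)+O^*(\eta/m^2).
\]
Subtracting,
\[
m^2(\ell_{v_1}-\ell_{v_2})=(S-z_k^2)(\vp_j-\vp_k)+z_k^2(\vp_j-\vp_l)+O^*(\eta).
\]
The second term vanishes if $l=j$. Because $t$ is deep, the smaller of $S-z_k^2$ and $z_k^2$ is $O(\eta)$ times the larger, and $z_k^2$ is the larger exactly when $z_k$ is the largest frozen coordinate. This proves (B).

The bounds on $E$ follow from $P\le m$, $1\le\sigma\le S$ and \eqref{eq:small}.
\end{proof}

Since $\kappa$ is a nonzero integral form, the lemma implies $\theta/2\le\|\ell_{v_1}-\ell_{v_2}\|=O^*(\theta)$.

\section{Rigidity: degenerate relations}\label{sec:degenerate}

In this section and the next we suppose that the conclusion of Theorem \ref{thm:rigid} fails at a node $u$. Thus
\begin{equation}\label{eq:full}
\text{for every word $w$ of length at most $M$, some $(v,v')\in\PP$ has $v$ below $uw$.}
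\end{equation}
All these nodes $uw$ are deep and have height $O(Q)$. When Lemma \ref{lem:diff} is applied at one of them, $\theta\ge e^{-O(Q)}$. So an error $O^*(e^{-Q^2})$ is $O(\eta\theta)$ and can be absorbed.

\begin{proof}[Proof of Part \ref{part:deg} of Theorem \ref{thm:rigid}]
By Cramer's rule we may take $x$ integral and of norm $O^*(1)$. By \eqref{eq:agree}, $\ell_v(x)=O^*(e^{-Q^2})$ for every first member $v$.

Let $s$ be $u$ or $u1$, and let $k\ne l$ be letters. As $d\ge3$, there is a third letter $j$. Assuming $M\ge3$, we can choose first members below $sjk$ and $sjl$. Case (A) of Lemma \ref{lem:diff} shows that the integer
\[
(\vp_k^{sj}-\vp_l^{sj})(x)=(\vp_k^s-\vp_l^s)(x)
\]
is $O^*(\eta)$, so it is zero.

Thus the numbers $\vp_i^u(x)$ have a common value, and so do the numbers $\vp_i^{u1}(x)$. By \eqref{eq:frame}, $\vp_2^{u1}(x)=0$ and $\vp_1^{u1}(x)=\vp_1^u(x)$. Hence $x=0$, a contradiction.
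\end{proof}

\section{Rigidity: graphs of linear maps}\label{sec:graph}

We now prove Part \ref{part:graph} of Theorem \ref{thm:rigid}, still assuming \eqref{eq:full}. If $(v,v')\in\PP$, we call $v'$ a \emph{partner} of $v$.

\subsection{Matching the differences}
For each letter $j$ choose a first member $v$ below $uj$. By \eqref{eq:vertex}, the coefficient of $f_j^u$ in $p(v)$ exceeds the sum of the other coefficients. By diagonal dominance these $d$ points are linearly independent. So $R$ is the graph $\{(x,Ax)\}$ of an invertible rational matrix $A$. By Cramer's rule, $A$, $A^{-1}$ and their denominators are $O^*(1)$. Condition \eqref{eq:agree} becomes
\begin{equation}\label{eq:A}
\ell_v=\ell_{v'}\circ A+O^*(e^{-Q^2})\qquad\text{for }(v,v')\in\PP .
\end{equation}

\begin{lem}\label{lem:match}
Let $(v_1,v_1'),(v_2,v_2')\in\PP$, and suppose the last common ancestor of $v_1,v_2$ is at most $M$ steps below $u$. Then Lemma \ref{lem:diff} applies to $v_1',v_2'$. If $(\kappa,E)$ and $(\kappa',E')$ are the forms and exponents on the two sides, then $\kappa'\circ A$ is a nonzero multiple of $\kappa$, and $E'=E+O(\log L)$.
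\end{lem}

\begin{proof}
The last common ancestor of $v_1',v_2'$ is below $u_0'$, so it is deep. If its height were at least $L^{1/4}$, then \eqref{eq:flat}, \eqref{eq:large} and \eqref{eq:A} would give $\ell_{v_1}-\ell_{v_2}=O^*(e^{-Q^2})$, which is too small. So Lemma \ref{lem:diff} applies, and
\[
\theta\,(\kappa+O^*(\eta))=\pm\,\theta'\,(\kappa'\circ A+O^*(\eta)).
\]
Comparing norms gives $E'=E+O(\log L)$. The $2\times2$ minors of the pair $\kappa,\kappa'\circ A$ are then $O^*(\eta)$ and have denominators $O^*(1)$, so they vanish.
\end{proof}

\subsection{Matching one long repetition}
Let $K$ be a large constant depending only on $d$, and set $M=(d+1)(2K+2)+1$.

\begin{lem}\label{lem:run}
Let $t$ be at most $M-2K-2$ steps below $u$. Let $j$ be its last letter and $k$ the index of its smallest frozen coordinate. Then there are a node $s=tj^r$ with $r\le2K$, a deep node $s'$ with last letter $j'$, letters $k',b\ne j'$, an integer $q\ge1$ and a number $\alpha\ne0$ such that:
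\begin{enumerate}
\item[(i)] $s'$ is the last common ancestor of partners of two nodes below $t$;
\item[(ii)] $q\,\vp^{s'}_{j'}\circ A=\alpha\,\vp^s_j$ and $\big((q-1)\vp^{s'}_{j'}+\vp^{s'}_b\big)\circ A=\alpha\,\vp^s_k$;
\item[(iii)] every partner of a node below $sk$ lies below $s'k'$.
\end{enumerate}
\end{lem}

\begin{proof}
For $K\le r\le2K+1$ choose $(v_r,v_r')\in\PP$ with $v_r$ below $tj^rk$. Write $(v_*,v_*')$ for the last of these pairs. For $r\le2K$ the pair $v_r,v_*$ is in case (B) of Lemma \ref{lem:diff}, with
\[
\kappa_r=\vp_j^{tj^r}-\vp_k^{tj^r}=(r+1)\vp^t_j-\vp^t_k,\qquad\theta_r=\frac{S(t)-z_k(t)^2}{m(tj^r)^2}.
\]
Its exponent is $E_r=E_0+r\log P(t)+O(1)$ for some $E_0\ge0$.

Let $t_r'$ be the last common ancestor of $v_r'$ and $v_*'$, and let $\kappa_r',\theta_r',E_r'$ be the data of this pair. By Lemma \ref{lem:match}, all the $E_r'$ lie in $[E_K/2,3E_K]$, and $E_{r+1}'-E_r'\ge\Lambda$.

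\medskip
\noindent{\bf Finding a repetition on the second side.}
Cut the path to $v_*'$ into \emph{runs}, that is, maximal strings of consecutive nodes with the same last letter. Let $g_i$ be the last node of the $i$-th run. A node of the $i$-th run has a frozen coordinate of size at least $m(g_{i-2})$. So if $t_r'$ lies in that run, then
\[
h(g_{i-2})\le\log P(t_r')\le E_r'\le h(g_i).
\]
The first node of the $(i+1)$-th run has $m(g_i^-)$ as a frozen coordinate. By \eqref{eq:step} it follows that $h(g_{i+1})\ge(1+\frac1{2d})h(g_i)$ when $g_i$ is deep. Hence the nodes $t_r'$ lie in $O_d(1)$ runs.

Discard those $r$ for which $v_r',v_*'$ is in case (A). There is at most one for each run, since $P$ is constant on a run. Among the rest, discard those for which $t_r'$ is the last node of its run. There are at most two for each run, since $\sigma$ has at most two possible values there.

For the remaining $r$, the exponent $E_r'$ exceeds the height of the parent of $t_r'$ and is at most $h(t_r')$. So $t_r'$ moves monotonically down the path as $r$ increases. If $K$ is large, we can therefore find $d$ consecutive remaining values of $r$ for which all the $t_r'$ lie in one run. We keep only these values.

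Let $j'$ be the letter of this run and $k'$ the letter that follows it on the path to $v_*'$. Since $v_*'$ is below $t_r'j'$, the node $v_r'$ is below $t_r'k'$. Write $t_r'=t'j'^{\mu_r}$, where $t'$ is the first of the $t_r'$. Then
\[
\kappa_r'=(\mu_r+1)\vp^{t'}_{j'}-\vp^{t'}_{b_r},\qquad b_r\ne j'.
\]

\medskip
\noindent{\bf Comparing the two progressions.}
By Lemma \ref{lem:match}, the $\kappa_r'$ lie in one plane and no two are proportional. Two of the $d$ letters $b_r$ are equal, say to $b$. So this plane is spanned by $\vp^{t'}_{j'}$ and $\vp^{t'}_b$, and all the $b_r$ equal $b$. The number $\sigma$ of Lemma \ref{lem:diff} is then also independent of $r$. It follows that
\[
(\mu_{r+1}-\mu_r)\log P(t')=E_{r+1}'-E_r'+O(1)=\log P(t)+O(\log L).
\]
Both $\log P(t)$ and $\log P(t')$ are at least $\Lambda$. So $\mu_{r+1}-\mu_r$ is a positive integer $q$ independent of $r$.

Take three consecutive values $r-1,r,r+1$. The three forms $\kappa$ are in arithmetic progression, and so are the three forms $\kappa'$. On each side this is the only linear relation up to scaling. Hence the three factors of proportionality in Lemma \ref{lem:match} have a common value $\alpha$.

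Put $s=tj^r$ and $s'=t_r'$, so that (i) holds. Taking a difference of consecutive terms gives $q\,\vp_{j'}^{s'}\circ A=\alpha\vp_j^s$. Subtracting $\kappa_r'\circ A=\alpha\kappa_r$ from this gives the other identity in (ii).

\medskip
\noindent{\bf Locating the partners.}
Let $(v,v')\in\PP$ with $v$ below $sk$. Since $z_k(t)$ is not the largest frozen coordinate, $P(sk)^{-2}\asymp z_k(t)^2/m(s)^2\ll\eta\theta_r$. By \eqref{eq:flat} we get $\ell_v-\ell_{v_r}=O^*(\eta\theta_r)$, and then \eqref{eq:A} gives
\begin{equation}\label{eq:close}
\ell_{v'}-\ell_{v_r'}=O^*(\eta\theta_r').
\end{equation}

Suppose $v'$ is not below $s'k'$, and apply Lemma \ref{lem:diff} to $v'$ and $v_r'$. If their last common ancestor is a proper ancestor of $s'$, their exponent is at most $h(s'^-)<E_r'$. If it is $s'$ and they are in case (A), their exponent is $\log P(s')\le E_r'$. If it is $s'$ and they are in case (B), their exponent equals $E_r'$, because it depends only on the node below $s'k'$, which is $v_r'$. In every case $\|\ell_{v'}-\ell_{v_r'}\|\ge\theta_r'/2$, contradicting \eqref{eq:close}. This proves (iii).
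\end{proof}

\subsection{Identifying the frames}
Apply Lemma \ref{lem:run} $d+1$ times in succession. Start with $t=u1$, and start each later application at the node $sk$ of the one before. Denote the data of the $i$-th application by $s_i,j_i,s_i',j_i',b_i,q_i,\alpha_i$. Then
\[
s_{i+1}=s_i\,j_{i+1}^{\,\nu_{i+1}},\qquad\nu_{i+1}\ge1 .
\]
Each repetition replaces the smallest $z_k$ by a new largest one. So $j_1,\dots,j_d$ are distinct and $j_{d+1}=j_1$.

Fix $i\le d$. By (i) and (iii), $s_{i+1}'=s_i'w$ for a nonempty word $w$. Since $\vp^{s_{i+1}}_{j_{i+1}}=\vp^{s_i}_{j_{i+1}}$, property (ii) shows that
\[
\vp^{s_{i+1}'}_{j_{i+1}'}\quad\text{is proportional to}\quad(q_i-1)\vp^{s_i'}_{j_i'}+\vp^{s_i'}_{b_i}.
\]
The first form vanishes at the vector $f=f^{s_{i+1}'}_{j_{i+1}'}$. By \eqref{eq:vertex}, $f$ is a nonnegative combination of the $f_l^{s_i'}$, with a positive coefficient for every letter $l$ of $w$. The second form is at least $1$ on $f_l^{s_i'}$ for $l\ne b_i$, and equals $q_i-1$ on $f_{b_i}^{s_i'}$. Therefore $q_i=1$ and $w$ is a power of $b_i$. That is,
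\[
j_{i+1}'=b_i,\qquad s_{i+1}'=s_i'\,j_{i+1}'^{\,\nu_{i+1}'},\qquad\nu'_{i+1}\ge1 .
\]

Put $D_i=\vp^{s_i}_{j_i}$ and $D_i'=\vp^{s_i'}_{j_i'}$. For $i\le d$, property (ii) now reads $D_i'\circ A=\alpha_iD_i$ and $D_{i+1}'\circ A=\alpha_iD_{i+1}$. So there is one number $\alpha$ with
\begin{equation}\label{eq:D}
D_i'\circ A=\alpha D_i\qquad(1\le i\le d+1).
\end{equation}

By \eqref{eq:frame}, if $l<i$ and $j_i$ does not occur among $j_{l+1},\dots,j_{i-1}$, then
\begin{equation}\label{eq:rec}
\vp^{s_l}_{j_i}=D_i+\sum_{l<g<i}\nu_gD_g .
\end{equation}
The same formula holds on the second side. On the first side it shows that any $d$ consecutive $D_i$ are linearly independent, and that
\[
D_1=D_{d+1}+\sum_{g=2}^d\nu_gD_g .
\]
By \eqref{eq:D}, any $d$ consecutive $D_i'$ are independent as well. A letter repeated among $d$ consecutive $j_i'$ would give a dependence, by \eqref{eq:rec}. So $j_1',\dots,j_d'$ are distinct and $j_{d+1}'=j_1'$. Comparing the resulting relation for $D_1'$ with the one for $D_1$ gives $\nu_g'=\nu_g$ for $2\le g\le d$.

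Let $\pi$ be the permutation with $\pi(j_i)=j_i'$. From \eqref{eq:D} and \eqref{eq:rec} we conclude that
\begin{equation}\label{eq:same}
\vp^{s_1'}_{\pi(k)}\circ A=\alpha\,\vp^{s_1}_k\qquad\text{for every letter }k.
\end{equation}

\subsection{Proof of Part \ref{part:graph} of Theorem \ref{thm:rigid}}
Choose $(v,v')\in\PP$ with $v$ below $s_1j_2$. Then $v'$ is below $s_1'j_2'$. Write $v=s_1w$ and $v'=s_1'w'$, and evaluate \eqref{eq:same} at $p(v)$, recalling that $Ap(v)=p(v')$. The vectors $(\vp_k^{s_1}(p(v)))_k$ and $(\vp^{s_1'}_{\pi(k)}(p(v')))_k$ are positive and primitive. So $\alpha=1$ and the two vectors are equal. They determine the words, so $w'=\pi(w)$.

Let $(t,t')$ be $(s_1,s_1')$ or $(s_1j_2,s_1'j_2')$. In both cases $\vp^{t'}_{\pi(k)}\circ A=\vp_k^t$ for all $k$. By \eqref{eq:flat} and \eqref{eq:A},
\[
y_k(t)-y_{\pi(k)}(t')=O^*\big(P(t)^{-2}+P(t')^{-2}\big)\qquad\text{for all }k .
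\]
The last letters of $t$ and $t'$ correspond under $\pi$, so this gives $P(t')\asymp P(t)$. If $z_k(t)$ is frozen, then $z_k(t)\le P(t)$, and hence
\[
z_k(t)-z_{\pi(k)}(t')=O^*(P(t)^{-1})=O^*(\eta).
\]
Both numbers lie in $\rho\mathbf N$, so they are equal.

Each $z_k(s_1)$ with $k\ne j_1$ is frozen at $s_1$, and $z_{j_1}(s_1)$ is frozen at $s_1j_2$. Thus $z_k(s_1)=z_{\pi(k)}(s_1')$ for all $k$. Also $m(s_1)=m(s_1')$, since each is the larger root of the same quadratic equation. As $w'=\pi(w)$, the nodes $v$ and $v'$ carry the same tuple. This contradicts the definition of a coincidence, and completes the proof of Theorem \ref{thm:rigid}. \qed

\end{document}
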